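# Proper power curves beyond tunnel number one and beyond the 3-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose a 2-handle attached to a genus two handlebody along a curve $R$ gives the exterior of a knot in $S^3$. Kang proved that some proper power curve misses $R$ exactly when the knot is trivial, a torus knot or a cable. We extend this criterion to higher tunnel number and to arbitrary ambient manifolds. For knots of tunnel number two it holds for a suitable minimal Heegaard splitting. The same is true in every tunnel number for all cables of small knots, and for all but finitely many cables of any knot. In these cases we also solve a problem of Wang and Zou on the tunnel number of a cable. For each tunnel number greater than one, "a suitable splitting" cannot be replaced by "every splitting". In genus two we remove the embedding hypothesis entirely and find exactly one family of exceptions.

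## 1. Introduction

Manifolds and surfaces are compact and orientable. We write $g(\cdot)$ for genus or Heegaard genus, $\eta(\cdot)$ for a regular neighbourhood, $E(K)$ for a knot exterior, and $t(K)=g(E(K))-1$ for tunnel number. Square brackets denote 2-handle addition.

Let $M$ be a 3-manifold bounded by a torus. Let $M=H\cup_\Sigma C$ be a genus $g$ Heegaard splitting, with $H$ a handlebody.

- A *relator system* $\mathbf R$ is the boundary of $g-1$ disks cutting $C$ into $\partial M\times I$. Thus $M\cong H[\mathbf R]$. For $g=2$ it is a single curve $R$, unique up to isotopy.
- A simple closed curve $\beta\subset\partial H$ is a *(proper) power curve* if a disk missing $\beta$ cuts off a solid torus around which $\beta$ winds at least twice. The splitting *has a disjoint power curve* if some power curve misses some relator system.
- A curve is *primitive* in $H$ if it meets a disk of $H$ exactly once. The splitting is *$\gamma$-primitive* if an annulus in $C$ joins the slope $\gamma$ on $\partial M$ to such a curve. A knot is $\gamma$-primitive if its exterior has a $\gamma$-primitive splitting of minimal genus.
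- $M$ is *cabled* if it is irreducible, has incompressible boundary, and contains an essential annulus cutting off a solid torus.

The knots in $S^3$ with cabled exterior are the nontrivial torus knots and the cable knots. The *$(r,s)$-cable* of $J$ is the curve $r\mu+s\lambda$ on $\partial\eta(J)$, where $s\ge2$ and $\gcd(r,s)=1$.

### Previous results

**Kang's theorem** [Ka, Theorem 1.2]. *Let $R$ be a nonseparating curve on the boundary of a genus two handlebody $H$, and suppose $H[R]$ embeds in $S^3$. A power curve misses $R$ if and only if $H[R]$ is the exterior of the unknot, a torus knot, or a tunnel number one cable of a torus knot.*

Tunnel number one satellite knots were classified by Morimoto–Sakuma [MS] and Eudave-Muñoz [EM]. Eudave-Muñoz also proved a general theorem on annuli created by a 2-handle addition [EM, Theorem 1]. One of its alternatives gives an annulus missing the handle, and the other gives an annulus cutting off a solid torus. Williams [Wi] used it to study nonsimple prime tunnel number one knots in lens spaces.

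For a cable $K$ of a nontrivial knot $J$, Wang and Zou [WZ] proved $t(J)\le t(K)\le t(J)+1$. They showed that the upper bound is attained when $E(J)$ has a high distance splitting, or when $r/s$ is far in the Farey graph from the boundary slopes of $J$. Their Problem 1.1 asks whether $t(K)=t(J)$ holds exactly when $J$ is $r/s$-primitive. Kobayashi and Rieck [KR, §3] proved a related genus formula for drilled knot exteriors, assuming that there are no essential surfaces of low complexity.

### New results

A knot is *small* if its exterior contains no closed essential surface.

**Theorem A.** *Let $K$ be the $(r,s)$-cable of a nontrivial knot $J\subset S^3$. Assume that at least one of the following holds:*

*(i) $E(J)$ contains no essential surface with boundary slope $r/s$ and genus at most $t(J)-2$;*

*(ii) $J$ is small.*

*Then some minimal genus splitting of $E(K)$ has a disjoint power curve. Moreover $t(K)=t(J)$ if $J$ is $r/s$-primitive, and $t(K)=t(J)+1$ otherwise.*

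For a fixed $J$, condition (i) holds for all but finitely many $r/s$, by Hatcher's finiteness theorem for boundary slopes [Ha]. If $t(J)\le2$ it holds for every $r/s$, by (T7) below. This gives an unconditional statement.

**Corollary.** *A nontrivial knot in $S^3$ of tunnel number at most two is a torus knot or a cable knot if and only if some minimal genus splitting of its exterior has a disjoint power curve.*

Kang's theorem concerns every genus two splitting. That feature is lost in each higher genus.

**Theorem B.** *Let $K$ be the $(r,s)$-cable of a nontrivial knot $J$. Suppose $r\not\equiv\pm1\pmod s$ and that the fundamental group of $r/s$-surgery on $J$ has rank $t(J)+1$. Then $t(K)=t(J)+1$, and $E(K)$ has minimal genus splittings both with and without a disjoint power curve. There are such knots $K$ of every tunnel number at least two.*

Finally we drop the embedding hypothesis in genus two. The exceptions are constructed as follows.

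Take a 2-bridge presentation of a nontrivial knot $J$. Let $E_-$ be the exterior of the two lower bridges in the lower ball. Its boundary consists of a four-holed sphere and two annuli. Let $\delta$ be the curve in the four-holed sphere bounding a disk that separates the upper bridges, so that $E_-[\delta]\cong E(J)$. Each annulus has one boundary circle on each side of $\delta$.

Glue the two annuli together orientably, matching circles on the same side of $\delta$. The result is a genus two handlebody $H$. The curve $\delta$ divides $\partial H$ into two punctured tori, which contain the glued circles $c_1$ and $c_2$ respectively. Let $R$ be any simple closed curve in the second punctured torus whose geometric intersection number with $c_2$ is $s\geq2$. Pairs homeomorphic to such an $(H,R)$ are called *exceptional*. The construction is modelled on Morimoto's composite tunnel number one links [Mo].

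**Theorem C.** *Let $R$ be any nonseparating curve on the boundary of a genus two handlebody $H$. A power curve misses $R$ if and only if either $\partial H[R]$ is compressible, or $H[R]$ is cabled and $(H,R)$ is not exceptional.*

*If $(H,R)$ is exceptional, then $H[R]$ is cabled and has another genus two splitting with a disjoint power curve. Each of its Dehn fillings is a lens space with fundamental group of order $s$, a non-integral surgery on $J$, or a toroidal manifold.*

None of these fillings is $S^3$ (by [CGLS]) or $S^1\times S^2$ (by homology), so there are no exceptions for knots in those two manifolds.

We do not solve the Wang–Zou problem in full. It remains open when $t(J)\ge3$, $J$ is not small, and $r/s$ is one of the finitely many slopes violating (i).

## 2. Tools

A splitting is *strongly irreducible* if both sides contain essential disks and any two such disks on opposite sides meet. We use the following known results.

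**(T1)** Let $A$ be an incompressible annulus in a compression body $W$. Standard outermost arc arguments give the following.

- If $\partial A\subset\partial_-W$, then $A$ is boundary parallel.
- If $A$ joins $\partial_-W$ to $\partial_+W$, it misses a system of disks cutting $W$ into $\partial_-W\times I$.
- If $\partial A\subset\partial_+W$, then $A$ is boundary compressible. Unless $A$ is boundary parallel, the boundary compression yields an essential disk missing $A$.

**(T2)** [ST], [La, §3]. Let a 3-manifold be irreducible, with nonempty incompressible boundary, and not a product. Every unstabilized splitting of it is an amalgamation of strongly irreducible splittings along a closed incompressible surface $\mathcal F$, possibly empty. We call the components of the manifold cut along $\mathcal F$ *blocks*. Amalgamation is well defined up to isotopy.

If a component $S$ of $\mathcal F$ separates, the amalgamated splittings of its two sides have genera $g_1,g_2$ satisfying
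$$g=g_1+g_2-g(S),\qquad g_1,g_2\ge g(S)+1. \tag{1}$$

**(T3)** (Haken, Casson–Gordon [CG].) Heegaard genus is additive under connected sum with a closed manifold and under boundary connected sum. A manifold with a strongly irreducible splitting is irreducible and has incompressible boundary.

**(T4)** [Sch, Lemma 6]. A strongly irreducible Heegaard surface can be isotoped to meet a given essential annulus only in circles essential in both surfaces.

**(T5)** [Sc, Theorem 3.3]. Suppose a strongly irreducible Heegaard surface meets the boundary of a solid torus $V$ in parallel essential non-meridional curves. Then it meets $V$ in boundary parallel annuli and at most one other component. That component is obtained from one or two annuli by attaching a tube along an arc parallel to an arc of $\partial V$.

**(T6)** (Handle addition [Ja2], [CG].) Let $Z$ be irreducible with compressible boundary, and let $a\subset\partial Z$ be a simple closed curve with $\partial Z-a$ incompressible. Then $Z[a]$ is irreducible and its boundary has no compressing disk.

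**(T7)** [GL]. An essential planar surface in the exterior of a nontrivial knot in $S^3$ has integral or meridional boundary slope.

We also use two standard facts about surfaces. In an irreducible manifold bounded by tori, a connected incompressible, boundary compressible surface is a boundary parallel annulus. An essential surface in a Seifert space is isotopic to a vertical or a horizontal one [Ja1, VI.34].

Power curves and primitive curves on $\partial_+W$ are defined for a compression body $W$ just as for a handlebody.

**Lemma 2.1.** *Let $U$ be a solid torus in a compression body $W$, meeting $\partial W$ in an annulus of $\partial_+W$. Suppose the core $\beta$ of this annulus is nontrivial in $\pi_1W$ and winds at least twice around $U$. Then $\beta$ is a power curve, and drilling the core of $U$ out of $W$ leaves a compression body.*

*Proof.* The frontier of $U$ is an incompressible annulus, so it has a boundary compressing disk $D$. No disk in $U$ meets $\beta$ exactly once, so $D$ lies outside $U$. Then $U\cup\eta(D)$ is a solid torus with the same core, cut off by a disk missing $\beta$. ∎

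## 3. Cabled manifolds

We use the following notation for a cabled manifold $M=X\cup_AV$, where $A$ is the essential annulus and $V$ is the solid torus.

The core of $A$ has slope $\gamma$ on $\partial X$ and winds $s\ge2$ times around $V$. A neighbourhood $Q$ of $V\cup\partial M$ is a cable space. It fibres over an annulus with one exceptional fibre, the core $e$ of $V$. Its boundary consists of $T_1=\partial M$ and an inner torus $T$. We identify the closure of $M-Q$ with $X$, so the fibres on $T$ have slope $\gamma$. Put
$$Y=M-\operatorname{int}\eta(e)=X\cup_T(P\times S^1),\qquad T_2=\partial\eta(e),$$
where $P$ is a pair of pants. Let $B\subset P\times S^1$ be a vertical annulus from $T_1$ to $T_2$.

A simple closed curve on $T_2$ that is homotopic in $Y$ to a fibre has the fibre slope, because its algebraic intersection number with $B$ is zero.

Filling $T_2$ along a slope that meets the fibre once turns $P\times S^1$ into a collar. The result is a manifold $\widehat X\cong X$, in which the fibre on $T_1$ has slope $\gamma$.

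**Lemma 3.1.** *Let $M$ be irreducible with incompressible torus boundary.*

*(a) Suppose a genus $g$ splitting $H\cup C$ has a disjoint power curve. Then $M=X\cup_AV$ is cabled, and $\pi_1H$ has a basis $y_1,\dots,y_{g-1},z$ in which the $y_i$ are loops in $X$ and $z$ generates $\pi_1V$.*

*(b) Suppose $M=X\cup_AV$ is cabled and $X$ has a $\gamma$-primitive splitting of genus $g$. Then $M$ has a genus $g$ splitting with a disjoint power curve. This always applies with $g=g(X)+1$.*

*Proof.* (a) Write $H=H_0\natural U$, with the power curve $\beta$ on the solid torus $U$. Shrink $U$ to a concentric solid torus $V$ meeting $\partial H$ only in $\eta(\beta)$. Let $A$ be its frontier in $M=H[\mathbf R]$.

If $\beta$ bounded a disk in $\partial M$, then $M$ would contain a punctured lens space, contrary to irreducibility. So $A$ is incompressible. It is not boundary parallel through $V$, since $\beta$ winds at least twice. It is not boundary parallel through the other side, since $M$ is not a solid torus. Take $y_1,\dots,y_{g-1}$ to be a basis of $\pi_1H_0$.

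(b) By (T1), $X=H_X[\mathbf R]$, where $\mathbf R$ misses a primitive curve $c$ of slope $\gamma$. Since $c$ is primitive, $H=H_X\cup_{\eta(c)}V$ is a genus $g$ handlebody. We have $M=H[\mathbf R]$, and the core of $\partial V-\eta(c)$ is a power curve missing $\mathbf R$.

For the last assertion, start with a minimal splitting of $X$ and any curve $c$ of slope $\gamma$ missing $\mathbf R$. Add a cancelling pair of handles, with the 1-handle parallel to a subarc of $c$, and reroute $c$ over the 1-handle. ∎

**Lemma 3.2.** *Suppose $\partial X$ is incompressible and $X$ has no essential annulus of slope $\gamma$. Then every essential annulus in $M=X\cup_AV$ is isotopic to $A$.*

*Proof.* Isotope the annulus to meet $T$ minimally. Its parts in $Q$ are essential annuli. They are vertical, since the base orbifold has negative Euler characteristic. A part in $X$ would therefore be an essential annulus of slope $\gamma$. So the annulus lies in $Q$, over an essential arc with both ends on the boundary circle corresponding to $T_1$. There is only one such arc up to isotopy. ∎

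The next proposition develops the idea, used in [WZ, §3], of doing surgery on $e$ with the help of (T5).

**Proposition 3.3.** *Every Heegaard surface of a cabled manifold $M$ is isotopic to a Heegaard surface of $Y$. Consequently*
$$g(X)\le g(Y)=g(M)\le g(X)+1. \tag{2}$$

*Proof.* Stabilizations can be made away from $e$, so assume the splitting is unstabilized and apply (T2). Isotope $\mathcal F$ to meet $A$ in essential circles. Then $\mathcal F\cap V$ consists of incompressible annuli, which we make vertical.

Join $\eta(e)$ to $\mathcal F\cup\partial M$ by a vertical annulus whose interior misses $\mathcal F$. Thickening the union of $\eta(e)$ and this annulus gives a solid torus $V'$ with core $e$ in some block $N$. The frontier $A'$ of $V'$ is an incompressible annulus. It is essential in $N$, because $s\ge2$ and $N$ is not a solid torus.

By (T4), the Heegaard surface $\Sigma_N$ of $N$ can be made to meet $A'$ in essential circles. There is at least one, by (T1). Apply (T5) to $V'$ and push the tube, if there is one, into a collar of $\partial V'$. A smaller concentric solid torus then meets $\Sigma_N$ in a nonempty family of incompressible annuli. Make these vertical, and join $\eta(e)$ to the nearest one by a vertical annulus. Lemma 2.1 shows that $\Sigma_N$ is a Heegaard surface of $N-\operatorname{int}\eta(e)$.

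Now amalgamate inside $Y$. This gives a Heegaard surface of $Y$ which, viewed in $M$, is an amalgamation of the original splittings of the blocks. It is therefore isotopic to the given surface.

A Heegaard surface of $Y$ is also one for its fillings $M$ and $\widehat X$. With Lemma 3.1(b), this proves (2). ∎

**Lemma 3.4.** *Let $N$ be $Y$, or a block of $Y$ containing $B$, and let $\Sigma$ be a strongly irreducible Heegaard surface of $N$. After isotopy, $\Sigma$ meets $B$ in essential circles $c_1,\dots,c_n$, with $n\geq1$. Numbered from $T_1$, they cut $B$ into annuli $B_0,\dots,B_n$. For $0<i<n$, the annulus $B_i$ is not boundary parallel in its compression body, and it misses an essential disk of that compression body.*

*Proof.* Use (T4) and minimize $n$. By (T1), $n\ge1$. If some $B_i$ were parallel into $\Sigma$, an innermost such annulus could be pushed across $\Sigma$, reducing $n$. The last assertion follows from (T1). ∎

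## 4. Proof of Theorem A

In this section $M=E(K)$, $X=E(J)$ and $\gamma=r/s$. Since $r\neq0$, a fibre is homologically nontrivial in $\widehat X$, and hence in $Y$. So a curve homotopic to a fibre is nonseparating on any closed surface that contains it.

**Lemma 4.1.** *Let $F\subset Y$ be an incompressible surface that is closed or is bounded by fibres of $T_1$. After isotopy, $F\cap(P\times S^1)$ is vertical, and each component of $F\cap X$ with nonempty boundary is essential, has slope $\gamma$, and has positive genus.*

We call these components of $F\cap X$ the *pieces* of $F$.

*Proof.* Minimize $|F\cap T|$. The parts of $F$ on both sides of $T$ are then incompressible, and none is an annulus parallel into $T$. The parts in $P\times S^1$ miss $T_2$, so they are not horizontal and can be made vertical. The pieces are therefore essential of slope $\gamma$. They are not planar, by (T7). ∎

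**Lemma 4.2.** *Let $N=W\cup_\Sigma C$ be strongly irreducible, with a torus $T_1\subset\partial_-C$. Let $B_0\subset C$ be an annulus from $T_1$ to a curve $c\subset\Sigma$. Suppose $c$ is homologically nontrivial in $N$ and misses an essential disk of $W$.*

*Cut $W$ along such a disk, keep the component containing $c$, and repeat for as long as possible. Push the resulting compression body $W_1$ slightly away from $\Sigma$, extend $B_0$ to it, and let $F$ be the frontier of $W_1\cup\eta(B_0)$.*

*Then $F$ is connected and incompressible, with two boundary circles and genus at most $g(\Sigma)-2$. Also, $\Sigma$ is a Heegaard surface of $N^*=\overline{N-W_1}$.*

*Proof.* Each cut lowers the genus, and $c$ is nonseparating on $\partial_+W_1$. Since $F\cong\partial_+W_1-\operatorname{int}\eta(c)$, this gives the topological type of $F$.

The manifold $\overline{W-W_1}$ is a compression body containing an essential disk. Hence $\Sigma$ is a strongly irreducible Heegaard surface of $N^*$, and $\partial_+W_1$ is incompressible in $N^*$ by (T3). A disk in $\partial_+W_1$ cannot contain $c$, so $F$ does not compress on this side. It does not compress into $W_1$, because no further cut is possible. ∎

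**Proposition 4.3.** *Assume (i) or (ii), and suppose $g(Y)=g(X)=g$. Then $X$ has a $\gamma$-primitive splitting of genus $g$.*

*Proof.* Suppose it has none. Hypothesis (i) now says that every essential surface of slope $\gamma$ in $X$ has genus at least $g-2$.

**Step 1: a block containing $P\times S^1$.**

Take a genus $g$ splitting of $Y$. Assume first (i), and apply (T2). Every component $S$ of $\mathcal F$ separates, since $Y\subset S^3$. So $g(S)\le g-2$ by (1). Moreover:

> (3) No component of $\mathcal F$ is parallel to $T$, $T_1$ or $T_2$.

Indeed, one side of such a component is homeomorphic to $X$ or $Y$, and (1) would give $g\ge g+1$.

Position $\mathcal F$ as in Lemma 4.1. The boundary curves of a piece of $S$ are nonseparating in $S$, so the piece would have genus at most $g(S)-1\le g-3$. This contradicts (i). Together with (3), it follows that $\mathcal F\subset X$.

Assume instead (ii). The given surface is a minimal genus Heegaard surface of $\widehat X$. Apply (T2) there. Each component of the amalgamating surface is boundary parallel, by smallness, and the count that proved (3) excludes this. So the splitting is strongly irreducible in $\widehat X$, and hence in $Y$. In this case we take $\mathcal F=\emptyset$.

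In both cases $P\times S^1$ lies in a block $N$ with a strongly irreducible splitting $W\cup_\Sigma C$, where $T_1\subset C$. By (1), $g(\Sigma)\le g$, with equality only if $\mathcal F=\emptyset$. Apply Lemma 3.4 and put $c=c_1$. Let $\widehat W$ and $\widehat C$ be the compression bodies obtained when $T_2$ is filled to form $\widehat X$. We claim:

> (4) The curve $c$ is not primitive in $\widehat W$.

Suppose a disk $D\subset\widehat W$ meets $c$ once. Amalgamation with the rest of $\widehat X$ adds tubes to $\Sigma$. Inside $\widehat W$ and $\widehat C$, these tubes follow vertical arcs in the products left after cutting along complete disk systems. Choose the system for $\widehat W$ to contain $D$, and the system for $\widehat C$ to miss $B_0$. The arcs can then be chosen to miss $D\cup B_0$. The resulting genus $g$ splitting of $\widehat X$ is $\gamma$-primitive, a contradiction. This proves (4), which in turn implies:

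> (5) No annulus in $W$ joins $c$ to $T_2$.

Such an annulus would end on a fibre of $T_2$. By (T1), the meridian disk of the filling would then extend to a disk of $\widehat W$ meeting $c$ once.

By (5), $n\ge2$. So $B_1$, and with it $c$, misses an essential disk of $W$. Lemma 4.2 gives $W_1$ and an incompressible surface $F$ of genus
$$h\le g(\Sigma)-2\le g-2.$$
It is also incompressible in $Y$, since $\mathcal F$ is. Let $W_1^+$ be the side of $F$ in $Y$ that contains $W_1$. By an ambient isotopy, position $F$ as in Lemma 4.1.

**Step 2: $h\ge1$.**

If $h=0$, then $F$ has no pieces, so it is a vertical annulus with both ends on $T_1$. Also $W_1$ is a solid torus or a product $T^2\times I$. There are three possibilities for a side of such an annulus.

- $W_1^+$ is a solid torus in which the fibre is a longitude. Then $W_1$ is a solid torus with longitude $c$, contrary to (4).
- $W_1^+$ contains $T_2$. Then $W_1=T_2\times I$, contrary to (5).
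- $W_1^+$ is a copy of $X$ with boundary parallel to $T$. Then $\partial_-W_1$ is a component of $\mathcal F$ parallel to $T$, contrary to (3).

**Step 3: $\mathcal F=\emptyset$, $h=g-2$, and $F$ consists of one piece $F_0$ and two vertical annuli from $T$ to $T_1$.**

Since $h\geq1$, the surface $F$ has a piece. Under (i), every piece has genus at least $g-2\ge h$. Hence $h=g-2$, $g(\Sigma)=g$ and $\mathcal F=\emptyset$, and there is exactly one piece, of genus $h$. A vertical annulus with both ends on that piece would increase the genus of $F$, so there is none.

Now assume (ii). Apply Lemma 4.2 to $\widehat X=\widehat W\cup\widehat C$, beginning with the cuts already made in $W$. We obtain an incompressible surface $\widehat F\subset\widehat X$ of genus $\hat h\le h$. If $\hat h=0$, then $\widehat F$ is boundary parallel by (T7). Its solid torus side then has $c$ as a longitude, contrary to (4). So $\hat h\geq1$ and $\widehat F$ is essential.

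Both sides of $\widehat F$ are handlebodies, of genus $\hat h+1$. Otherwise, maximally compressing the boundary of a side inwards would give a closed incompressible surface in $\widehat X$ missing $\widehat F$. By smallness it would be a boundary parallel torus, and such a torus cannot miss $\widehat F$.

Push one of these handlebodies off $\partial\widehat X$. Its complement is the other handlebody glued to a collar of $\partial\widehat X$ along an annulus. Transfer a neighbourhood of a spanning arc of this annulus to the first handlebody. What remains is a boundary connected sum of a handlebody and the collar. We have thus constructed a splitting of genus $\hat h+2$, so
$$g\le\hat h+2\le h+2\le g.$$
Therefore $h=\hat h=g-2$, no additional cut was made, and $\widehat F=F$.

Suppose $F\cap(P\times S^1)$ includes annuli with both ends on $T$. Cut $P$ along the corresponding arcs and take the region adjacent to the circle corresponding to $T_1$. The two remaining arcs of $F$ divide this region into parts, each of which meets that circle. So there is a vertical annulus $B'$, with interior missing $F$, from a fibre of $T_1-\partial F$ to the core $c'$ of an annulus of $F$ having both ends on $T$.

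The annulus $B'$ is properly embedded in one of the two handlebody sides of $F$ in $\widehat X$. The curve $c'$ is not boundary parallel in $F$, because an annulus in $F$ between $c'$ and $\partial F$ would contain a piece, and pieces have positive genus. So $B'$ is not boundary parallel in the handlebody. By (T1), the handlebody has an essential disk missing the core of its annulus on $T_1$. This disk compresses $F$, a contradiction. Step 3 follows.

**Step 4: a closed incompressible surface in $S^3$.**

The piece $F_0$ cuts $X$ into manifolds $Z$ and $Z'$, which meet $T$ in annuli $a$ and $a'$. The two vertical annuli of $F$ cut $P\times S^1$ into a part containing $T_2$ and a trivially fibred solid torus. Choose the notation so that the solid torus is adjacent to $a'$.

By (5), $W_1^+$ is not the side containing $T_2$. Hence $W_1$ is isotopic to a slightly shrunken copy of $Z'$. By Lemma 4.2, the manifold
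$$\overline{Y-W_1}\cong Z\cup_a(P\times S^1)$$
has a Heegaard splitting of genus $g$.

Restore $\eta(e)$, and fill $T_1$ along the fibre. This filling turns $Q$ into $(S^1\times D^2)\mathbin{\#}L$, where $L$ is a lens space with fundamental group of order $s$, and the fibre on $T$ is a meridian of the solid torus [Go, Lemma 7.2]. Gluing a solid torus along a meridional annulus amounts to adding a 2-handle and a 1-handle. So the filled manifold is
$$\bigl(Z[a]\mathbin{\natural}(S^1\times D^2)\bigr)\mathbin{\#}L .$$
By (T3), $g(Z[a])\le g-2=h$. But $\partial Z[a]$ is connected of genus $h\ge1$. Hence $Z[a]$ is a handlebody, and its boundary is compressible. Since $F_0$ is incompressible, (T6) forces $\partial Z$ to be incompressible in $Z$.

The other side of $\partial Z$ in $S^3$ is $Z'\cup_{a'}\eta(J)$. We show that $\partial Z$ is incompressible there too, by an argument in the spirit of [CGLS, §2.4]. Take a compressing disk meeting $a'$ minimally. It meets $a'$ only in spanning arcs. An outermost arc would cut off a disk, in $Z'$ or in $\eta(J)$, that meets the core of $a'$ once. In $Z'$ this would be a boundary compression of $F_0$. In $\eta(J)$ it would contradict $s\ge2$. So the disk misses $a'$ and compresses $F_0$ or $a$, which is also impossible.

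Thus $\partial Z$ is a closed incompressible surface of positive genus in $S^3$. This contradiction proves the proposition. ∎

*Proof of Theorem A.* By (2), $g(M)$ is $g(X)$ or $g(X)+1$. In the first case $J$ is $r/s$-primitive, by Proposition 4.3. Conversely, if $J$ is $r/s$-primitive, then Lemma 3.1(b) puts us in the first case. In both cases Lemma 3.1(b) gives a splitting of genus $g(M)$ with a disjoint power curve. ∎

*Proof of the Corollary.* If a splitting has a disjoint power curve, the exterior is cabled by Lemma 3.1(a). For a torus knot, apply Lemma 3.1(b) with $X$ a solid torus. If $K$ is a cable of a nontrivial knot $J$ and $t(K)\le2$, then $t(J)\le2$ by (2). So (i) holds by (T7), and Theorem A applies. ∎

## 5. Proof of Theorem B

We use Weidmann's uniqueness theorem [We] in the following form. Let $(\mathcal T_1,\mathcal T_2)$ and $(\mathcal T_1',\mathcal T_2')$ be generating tuples of minimal size for a free product $G_1*G_2$, with $\mathcal T_i$ and $\mathcal T_i'$ in $G_i$. If the two tuples are Nielsen equivalent, then $\mathcal T_i$ and $\mathcal T_i'$ are Nielsen equivalent in $G_i$, for $i=1,2$.

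Write $M=E(K)=X\cup_AV$, $k=g(X)$ and $\pi_1V=\langle z\rangle$. Killing the core $z^s$ of $A$ gives an epimorphism
$$\pi_1M\longrightarrow G*\mathbb Z/s,$$
where $G$ is the fundamental group of $r/s$-surgery on $J$. The target has rank $k+1$ by Grushko's theorem. By Lemma 3.1(b), $g(M)=k+1$ and some minimal splitting has a disjoint power curve.

We construct a second splitting. Write $X=H_X[\mathbf R]$, with $H_X$ of genus $k$ and $A\subset\partial H_X-\mathbf R$. From $V-\operatorname{int}\eta(e)=\partial V\times I$, remove a neighbourhood of a vertical arc missing $A$. This leaves $\Theta\times I$, where $\Theta\subset\partial V$ is a punctured torus containing $A$. The core of $A$ is primitive in $\Theta\times I$, so
$$H=H_X\cup_A(\Theta\times I)$$
is a handlebody of genus $k+1$. Attaching 2-handles along $\mathbf R$ and along a meridian of $\eta(e)$ recovers $M$. So $H$ defines a minimal splitting.

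A basis of $\pi_1H$ consists of a basis $x_1,\dots,x_k$ of $\pi_1H_X$ and a curve $w\subset\Theta$ meeting the core of $A$ once. If $w=v\mu+u\lambda$, then $ru-sv=\pm1$, and $w=z^u$ in $\pi_1M$.

Suppose this splitting has a disjoint power curve. By (T7) and Lemma 3.2, the annulus supplied by Lemma 3.1(a) is isotopic to $A$. The isotopy takes its solid torus side to $V$, since $X$ is not a solid torus. So $\pi_1H$ has a second basis whose image is conjugate to a tuple $(y_1,\dots,y_k,z^{\pm1})$ with $y_i\in\pi_1X$. Since $\pi_1H\to\pi_1M$ is onto, the conjugation can be absorbed into the choice of basis.

The images of $(x_1,\dots,x_k,z^u)$ and $(y_1,\dots,y_k,z^{\pm1})$ in $G*\mathbb Z/s$ are therefore Nielsen equivalent generating tuples of minimal size. Weidmann's theorem gives $u\equiv\pm1\pmod s$. Hence $r\equiv\pm1\pmod s$, contrary to hypothesis.

For examples, let $J$ be the connected sum of $m\ge1$ trefoils and take $(r,s)=(2,5)$. The 3-colourings of the summands give an epimorphism from the knot group onto the generalized dihedral group $(\mathbb Z/3)^m\rtimes\mathbb Z/2$, which has rank $m+1$. The meridian maps to an involution. The longitude lies in the second derived subgroup and so maps to $1$. Thus $\mu^2\lambda^5$ is killed, and $G$ has rank at least $m+1$.

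Since $J$ has bridge number $m+1$, we also have $\operatorname{rank}G\le t(J)+1\le m+1$. So the hypotheses hold, and $t(K)=m+1$. ∎

By the cyclic surgery theorem [CGLS], the rank hypothesis also holds for every non-torus knot $J$ of tunnel number one and every $r/s$ with $s\geq 2$.

## 6. Proof of Theorem C

Write $M=H[R]=H\cup_\Sigma C$.

### The compressible case

Suppose $\partial H-R$ is compressible. Then $R$ misses an essential separating disk: if the given disk is nonseparating, band two copies of it together. The solid torus on the side away from $R$ carries power curves missing $R$, and its meridian disk compresses $\partial M$.

If $\partial H-R$ is incompressible, then $M$ is irreducible with incompressible boundary, by (T6). A power curve missing $R$ then makes $M$ cabled, by Lemma 3.1(a). It remains to establish the properties of exceptional pairs and to show that they are the only cabled pairs with no power curve missing $R$.

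### Exceptional pairs

Let $(H,R)$ be exceptional. The manifold $H[\delta]$ is $E(J)$ with two meridional annuli identified, and it has two boundary tori. So it is $E(J)\cup_T(P\times S^1)$, with fibre the meridian of $J$. We obtain $M$ by filling one boundary torus along $R$, which meets the fibre $s$ times. Hence $M=E(J)\cup_AV$ is cabled, and $\gamma$ is the meridian. Two-bridge knots are prime, so $E(J)$ has no essential meridional annulus and Lemma 3.2 applies.

Let $m_1,m_2$ be meridians of the lower bridges that form a basis of $\pi_1E_-$. With suitable orientations, $\pi_1H$ is free on $m_1$ and an element $w$ satisfying $wm_1w^{-1}=m_2$. The commutator $[w,m_1]=m_2m_1^{-1}$ is therefore represented by a loop in $E(J)$.

Suppose a power curve misses $R$. Lemma 3.1(a) gives a decomposition $M=X'\cup_{A'}V'$ and a basis $y,z$ of $\pi_1H$, with $y$ in $X'$ and $z$ generating $\pi_1V'$. We have $z\notin\pi_1A'$. Also $y\notin\pi_1A'$, because $\pi_1M$ is not cyclic. So $[y,z]$ is cyclically reduced of length four in $\pi_1X'*_{\pi_1A'}\pi_1V'$, and it is not conjugate into a factor.

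By Nielsen's theorem on bases of the free group of rank two, $[y,z]$ is conjugate to $[w,m_1]^{\pm1}$. This class is represented by a loop missing $A$, and $A'$ is isotopic to $A$. This is a contradiction, so no power curve misses $R$.

The genus two splitting $E(J)=E_-[\delta]$ is $\gamma$-primitive. Lemma 3.1(b) therefore gives another genus two splitting of $M$, which has a disjoint power curve.

Finally, fill $M$ along a slope at distance $d$ from the fibre, and use [Go, Lemma 7.2]. If $d=0$, the result is $S^3\mathbin{\#}L$ with $|\pi_1L|=s$. If $d=1$, it is a surgery on $J$ with denominator $s$. If $d\ge2$, the torus $T$ remains incompressible.

### There are no other exceptions

Assume that $M$ is cabled and that no power curve misses $R$. By the first subsection, $\partial H-R$ is incompressible.

The splitting is strongly irreducible. To see this, note that an essential disk $D\subset C$ either is bounded by $R$ or cuts off a solid torus with meridian $R$. An essential disk of $H$ must meet $R$. If it misses $D$, then $D$ is of the second kind, and the disk of $H$ has nonseparating boundary in the punctured torus containing $R$. But then $\partial D$ bounds a disk in $H$ missing $R$, a contradiction.

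By Proposition 3.3, $\Sigma$ splits $Y$ into compression bodies $H'\subset H$ and $C'\subset C$. Apply Lemma 3.4. By (T1) applied to $B_0\subset C$, the curve $c_1$ misses $R$ up to isotopy. So $c_1$ is not a power curve of $H$.

*Case 1: $T_2\subset H'$.* No annulus in $H'$ joins $c_1$ to $T_2$. Such an annulus would end on a fibre, and Lemma 2.1 would make $c_1$ a power curve. Hence $n\ge2$, and $B_1$ misses an essential disk $D\subset H'$.

Cutting $H'$ along $D$ leaves $T_2\times I$ and possibly a solid torus. By the previous paragraph, $B_1$ is not in $T_2\times I$, so it lies in the solid torus. If $c_1$ winds at least twice there, it is a power curve. If it winds once, $B_1$ is boundary parallel on the side away from $D$. Both are impossible, so this case does not occur.

*Case 2: $T_2\subset C'$.* Now $H'=H$ and $n\ge2$. Cut $H$ along an essential disk $D$ missing $B_1$, and let $U$ be the solid torus containing $B_1$. By Lemma 2.1, $c_1$ winds only once around $U$. So $B_1$ divides $U$ into two solid tori, through each of which it is parallel into $\partial U$. Each of them contains a copy of $D$, because $B_1$ is not boundary parallel in $H$.

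It follows that $H$ cut along $B_1$ is the boundary connected sum of these two solid tori, with one longitudinal copy of $B_1$ on each. This is the exterior $E_-$ of a trivial 2-string tangle. In particular $\Sigma$ cut along $c_1\cup c_2$ is a four-holed sphere, so $c_1$ and $c_2$ are not parallel.

The compression body $C'=(T_1\times I)\mathbin{\natural}(T_2\times I)$ has a unique essential disk up to isotopy. Let $\delta$ be its boundary. By (T1) applied to $B_0$ and $B_2$, each of $c_1,c_2$ has geometric intersection number zero with $\delta$. So we may take the three curves to be disjoint, with $c_1$ on the $T_1$ side of $\delta$.

Since $c_2$ is nonseparating and not parallel to $c_1$, it lies on the $T_2$ side, where it has the fibre slope. The curve $R$ also lies on this side, as the meridian of $\eta(e)\cup(T_2\times I)$. It therefore meets $c_2$ in $s\ge2$ points.

In the four-holed sphere, $\delta$ separates the two copies of $c_1$ from the two copies of $c_2$. Each copy of $B_1$ joins a copy of $c_1$ to a copy of $c_2$. So $\delta$ determines a trivial upper tangle that closes the lower one to a knot $J$ in 2-bridge position. As computed above, $M$ is $E(J)$ with a solid torus attached along a meridional annulus. If $J$ were trivial, $M$ would be a solid torus. Hence $J$ is nontrivial and $(H,R)$ is exceptional. ∎

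## References

[CG] A. Casson and C. Gordon, *Reducing Heegaard splittings*, Topology Appl. 27 (1987).

[CGLS] M. Culler, C. Gordon, J. Luecke and P. Shalen, *Dehn surgery on knots*, Ann. of Math. 125 (1987).

[EM] M. Eudave-Muñoz, *On nonsimple 3-manifolds and 2-handle addition*, Topology Appl. 55 (1994).

[Go] C. Gordon, *Dehn surgery and satellite knots*, Trans. Amer. Math. Soc. 275 (1983).

[GL] C. Gordon and J. Luecke, *Only integral Dehn surgeries can yield reducible manifolds*, Math. Proc. Cambridge Philos. Soc. 102 (1987).

[Ha] A. Hatcher, *On the boundary curves of incompressible surfaces*, Pacific J. Math. 99 (1982).

[Ja1] W. Jaco, *Lectures on three-manifold topology*, CBMS Regional Conference Series 43, 1980.

[Ja2] W. Jaco, *Adding a 2-handle to a 3-manifold: an application to property R*, Proc. Amer. Math. Soc. 92 (1984).

[Ka] S. Kang, *Tunnel-number-one knot exteriors in $S^3$ disjoint from proper power curves*, arXiv:2003.13971.

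[KR] T. Kobayashi and Y. Rieck, *Knot exteriors with additive Heegaard genus and Morimoto's Conjecture*, arXiv:math/0701765.

[La] M. Lackenby, *An algorithm to determine the Heegaard genus of simple 3-manifolds*, Algebr. Geom. Topol. 8 (2008).

[Mo] K. Morimoto, *On composite tunnel number one links*, Topology Appl. 59 (1994).

[MS] K. Morimoto and M. Sakuma, *On unknotting tunnels for knots*, Math. Ann. 289 (1991).

[Sc] M. Scharlemann, *Local detection of strongly irreducible Heegaard splittings*, Topology Appl. 90 (1998).

[ST] M. Scharlemann and A. Thompson, *Thin position for 3-manifolds*, Contemp. Math. 164 (1994).

[Sch] J. Schultens, *Additivity of tunnel number for small knots*, Comment. Math. Helv. 75 (2000).

[WZ] J. Wang and Y. Zou, *On tunnel numbers of a cable knot and its companion*, arXiv:2002.07326.

[We] R. Weidmann, *Generating tuples of free products*, Bull. London Math. Soc. 39 (2007).

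[Wi] M. J. Williams, *On nonsimple knots in lens spaces with tunnel number one*, arXiv:0908.1765.
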